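\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.5ex}{}[]
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\widetilde{\Omega}}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}

\title{A short proof of the error estimates in high-frequency\\
homogenization of nonstationary periodic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $A_\eps=-\frac{d}{dx}\check g(x/\eps)\frac{d}{dx}+\eps^{-2}V(x/\eps)$
be a periodic operator in $L_2(\R)$. M.~Dorodnyi found sharp error estimates for
homogenization of the Schr\"odinger and hyperbolic equations generated by $A_\eps$
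at an edge of a spectral gap. We derive these estimates, for both equations and all
four types of edges, from one comparison inequality that follows from Parseval's
identity. The full range of Sobolev exponents is covered. The assumption on the
quartic term of the band function and the restrictions linking $\eps$ with time are
not needed.
\end{abstract}

\section{Introduction}

\subsection{Periodic homogenization and operator error estimates.}
Homogenization replaces an equation with $\eps$-periodic coefficients by an
effective equation with constant coefficients; see~\cite{BeLP}. M.~Birman and
T.~Suslina~\cite{BSu03} treated it as an effect of the bottom of the spectrum and
approximated the resolvent in the operator norm with error $O(\eps)$. For
Schr\"odinger-type and hyperbolic equations the error has to be measured in an
$(H^q\to L_2)$-norm. Such estimates were proved in~\cite{BSu08,M}, and their
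sharpness was studied in~\cite{Su,DSu}.

\subsection{High-frequency homogenization.}
Each edge $\sigma$ of a spectral gap has its own effective operator
$A^{\mathrm{hom}}=-b\,d^2/dx^2$. It governs slow modulations of the periodic or
antiperiodic solution $\psi_\sigma$ of $A_1\psi_\sigma=\sigma\psi_\sigma$. See
\cite{CKP} for asymptotic expansions, \cite{APi,BBA} for effective mass theorems,
and \cite{B} for an operator estimate for the resolvent.

M.~Dorodnyi~\cite{D} considered the Cauchy problems~\eqref{Schr} and~\eqref{hyp}
below, whose data are superpositions of Bloch waves with amplitudes $\hat f$ and
$\hat h$. He proved that
\begin{align}
\label{intro1}
\|u_\eps(t)-e^{-it\eps^{-2}\sigma}\psi_\sigma(\cdot/\eps)u_0(t)\|_{L_2(\R)}
 &\le C(1+|t|^{1/2})\,\eps\,\|f\|_{H^2},\\
\label{intro2}
\|v_\eps(t)-\psi_\sigma(\cdot/\eps)v_0(t)\|_{L_2(\R)}
 &\le C(1+|t|^{1/2})\,\eps\,(\|f\|_{H^{3/2}}+\|h\|_{H^{1/2}}),
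\end{align}
where $u_0$ and $v_0$ solve the effective problems. He also obtained the
corresponding rates for rougher data. His later paper~\cite{D2} treats the
Schr\"odinger equation in any dimension and at any point of the dispersion relation.
The bound there is $C(1+|t|)\eps\|f\|_{H^3}$, which does not contain~\eqref{intro1}.

\subsection{Main results.}
We give a simpler proof of Theorems~10--17 of~\cite[\S\,6]{D}. They are combined in
Theorems~\ref{thS} and~\ref{thH}, of which \eqref{intro1} and~\eqref{intro2} are the
endpoint cases. The argument differs from that of~\cite{D} in three places.
\begin{enumerate}
\item In \cite[Lemma~8]{D}, Bloch and Fourier integrals are compared by means of a
theorem on multipliers of integral kernels, applied with a $C^1$-bound in the
quasimomentum that is uniform in~$x$. We keep the periodicity in $x$. Then
Parseval's identity computes the norm of the difference exactly, and a Lipschitz
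bound in $L_2(0,1)$ at one point is enough.
\item In \cite[Lemma~9]{D}, the maxima of three weighted oscillating symbols are
located and estimated. That analysis requires a nonzero quartic term in the band
function, and smallness of $\eps|t|^{-1/2}$ or $\eps|t|^{-1}$. We bound the error at
each frequency first. Sobolev weights enter only at the end, through the inequality
$\min(1,X)\le X^\theta$.
\item In~\cite{D}, the operator estimates are carried out separately for the
exponential, the cosine and the sine, and for different edges. We join the bands
into one dispersion function on~$\R$. One inequality (Lemma~\ref{comp}) then serves
for every function of the operator and every edge.
\end{enumerate}

The spectral framework, and the splitting of the error into an eigenvalue part and
an eigenfunction part, come from~\cite{B,D}. Identity~\eqref{Pars} is the familiar
unitarity of the Gelfand transform. For related comparisons of Bloch and Fourier
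expansions, see \cite{COV,BSu03} and \cite[Remark~4.6]{BBA}. The arguments in
Section~\ref{gap} are standard and are included for completeness. Only textbook
results are quoted: the Floquet--Bloch facts $1^\circ$, $2^\circ$ of
Section~\ref{spec} and the analyticity of a simple eigenvalue. All of them are also
taken as known in~\cite{D}.

\subsection{Notation.}
A norm without a subscript is that of $L_2(\R)$. We write
$\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$,
$\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\|f\|_{H^q}=\|\langle\xi\rangle^q\hat f\|$.
The Fourier multiplier with symbol $m$ is $m(D)$. For a function $\psi$ of $x$, we
put $\psi^\eps(x)=\psi(x/\eps)$.

\section{The operator $A$}

Let $\check g$ and $\omega$ be measurable $1$-periodic functions with
\[
0<\alpha_0\le\check g\le\alpha_1<\infty,\qquad
0<\beta_0\le\omega\le\beta_1<\infty,
\]
and let $g=\omega^2\check g$. For $\eps>0$, let $A_\eps\ge0$ be the selfadjoint
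operator in $L_2(\R)$ with the quadratic form
\[
\int_\R g^\eps\,|(u/\omega^\eps)'|^2\,dx,\qquad u/\omega^\eps\in H^1(\R).
\]
Put $A=A_1$. This is the class of operators studied in~\cite{D}. It includes
$-\frac{d}{dx}\check g\frac{d}{dx}+V$ with a real periodic $V\in L_1(0,1)$, normalized
so that the spectrum starts at~$0$; then $\omega$ is the periodic ground state. The
unitary dilation $(T_\eps u)(x)=\eps^{1/2}u(\eps x)$ gives
$A_\eps=\eps^{-2}T_\eps^*AT_\eps$.

\section{Spectral decomposition of the operator $A$}\label{spec}

For $k\in\R$, let $A(k)$ be the operator in $L_2(0,1)$ with the form
$\int_0^1g|\phi'+ik\phi|^2dx$, where $\phi=u/\omega\in H^1(0,1)$ and
$\phi(0)=\phi(1)$. Let $E_1(k)\le E_2(k)\le\dots$ be its eigenvalues. Let
$\varphi_j(\cdot,k)$ be orthonormal eigenfunctions, extended $1$-periodically in~$x$.
They are chosen so that the Bloch waves $\psi_j(x,k)=e^{ikx}\varphi_j(x,k)$ are
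measurable and $2\pi$-periodic in~$k$. We use two classical facts; see \cite{W},
\cite[\S\,XIII.16]{RS} and \cite[Chapter~2]{BSu03}.
\begin{itemize}
\item[$1^\circ$.] Each $E_j$ is continuous, even, $2\pi$-periodic and strictly
monotone on $[0,\pi]$. The bands $E_j(\R)$ do not overlap: $\max E_j\le\min E_{j+1}$.
\item[$2^\circ$.] With $\mathbb S^1=\R/2\pi\mathbb Z$, the map
\[
(c_j)_{j\ge1}\longmapsto
(2\pi)^{-1/2}\sum_{j\ge1}\int_{\mathbb S^1}c_j(k)\psi_j(x,k)\,dk
\]
is unitary from $\bigoplus_jL_2(\mathbb S^1)$ onto $L_2(\R)$. It transforms the
multiplication $(c_j)\mapsto(E_jc_j)$ into~$A$.
\end{itemize}

For $\check g=\omega=1$ the eigenvalues are $(k+2\pi m)^2$, $m\in\mathbb Z$, and at
most $j-1$ of them are less than $\pi^2(j-1)^2$. Comparing Rayleigh quotients, we get
\begin{equation}\label{Weyl}
E_j(k)\ge a\pi^2(j-1)^2,\qquad a=\alpha_0\beta_0^2\beta_1^{-2}.
\end{equation}

\section{A gap}\label{gap}

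Fix an endpoint $\sigma=E_s(k_0)$, $k_0\in\{0,\pi\}$, of the $s$th band that borders
on a nonempty gap. The gap $(-\infty,0)$ is allowed. Put $\eta=1$ if $\sigma$ is the
left endpoint of the band, and $\eta=-1$ if it is the right one. Conditions~1--4
of~\cite{D} are the cases $(k_0,\eta)=(0,1)$, $(0,-1)$, $(\pi,-1)$, $(\pi,1)$.

No other band contains $\sigma$, so it is a simple eigenvalue of $A(k_0)$. The forms
of $A(k)$ have a common domain and are polynomial in $k$; for complex $k$ they are
closed and sectorial. In such a family an isolated simple eigenvalue and its
eigenvector continue holomorphically, and the eigenvector can be kept normalized for
real~$k$ \cite[Chapter~VII, \S\S\,1,\,3,\,4]{K}. As in~\cite{D}, we take
$\varphi_s(\cdot,k)$ analytic near~$k_0$. All other phases are arbitrary. The function
\[
\psi_\sigma(x)=e^{ik_0x}\varphi_s(x,k_0)
\]
is bounded, because $\varphi_s(\cdot,k_0)/\omega\in H^1(0,1)$.

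\begin{lemma}\label{local}
Let $\lambda(k)=\eta(E_s(k_0+k)-\sigma)$ for $k\in(-\pi,\pi]$. There are $b,L,M>0$ and
$\kappa\in(0,\pi)$ such that, for $|k|\le\kappa$,
\begin{gather}
\label{vec}
\|\varphi_s(\cdot,k_0+k)-\varphi_s(\cdot,k_0)\|_{L_2(0,1)}\le L|k|,\\
\label{val}
|\lambda(k)-bk^2|\le Mk^4,\qquad \lambda(k)\ge bk^2/4.
\end{gather}
\end{lemma}

\begin{proof}
Analyticity gives~\eqref{vec}. By $1^\circ$, the function $\lambda$ is even and
nonnegative, so $\lambda(k)=bk^2+O(k^4)$ with $b\ge0$. It remains to exclude $b=0$.
For small complex $k$, the function $y=e^{i(k_0+k)x}\varphi_s(x,k_0+k)/\omega$
satisfies
\[
-(gy')'=(\sigma+\eta\lambda(k))\,\omega^2y,\qquad y(x+1)=e^{i(k_0+k)}y(x).
\]
Nonzero solutions with distinct multipliers $e^{i(k_0+k)}$ are linearly independent,
and the equation is of second order. Hence $\lambda$ takes no value at more than two
points of a small complex disc about~$0$. Its zero at $0$ therefore has order at
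most two.
\end{proof}

We now continue $\lambda$ to the whole line by passing through the bands in the
direction away from the gap. The Brillouin zones
\[
\Om_n=(-n\pi,-(n-1)\pi]\cup((n-1)\pi,n\pi],\qquad n\ge1,
\]
partition $\R$, and each of them is a fundamental domain for $\R/2\pi\mathbb Z$. For
$k\in\Om_n$, put $j=s+\eta(n-1)$ and
\begin{equation}\label{glue}
\psi(x,k)=\psi_j(x,k_0+k),\qquad \lambda(k)=\eta(E_j(k_0+k)-\sigma)\ge0.
\end{equation}
If $\eta=-1$ and $n>s$, there is no such band. For these $k$ we put $\psi(x,k)=0$
and $\lambda(k)=bk^2$.

\begin{lemma}\label{global}
For all $k\in\R$ we have $|k|\le C_1\lambda(k)^{1/2}$, where
$C_1=C_1(a,b,\kappa,\sigma)$.
\end{lemma}

\begin{proof}
In view of~\eqref{val}, we need only consider $k\in\Om_n$ with $|k|\ge\kappa$ and
$j\ge1$. There $\lambda(k)\ge\lambda(\kappa)\ge b\kappa^2/4$ by~$1^\circ$. Since
$\max(j,s)\ge n$, estimate~\eqref{Weyl} gives
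$\sigma+\lambda(k)\ge a\pi^2(n-1)^2$. Thus
$|k|\le n\pi\le\pi+a^{-1/2}(\sigma+\lambda(k))^{1/2}\le C_1\lambda(k)^{1/2}$.
\end{proof}

\section{Auxiliary statements}

The initial data are prepared by the operator
\[
(\Upsilon_\eps f)(x)=(2\pi)^{-1/2}\int_\R\psi(x/\eps,\eps\xi)\hat f(\xi)\,d\xi,
\]
where the integral is understood in $L_2$, as in~$2^\circ$. Under Conditions~1--4
of~\cite{D} it coincides with the operator denoted there by $\Upsilon_\eps^{(+)}$,
$\Upsilon_\eps^{(-)}$, $\widetilde\Upsilon_\eps^{(-)}$, $\widetilde\Upsilon_\eps^{(+)}$,
respectively. Put $A^{\mathrm{hom}}=-b\,d^2/dx^2$ and
\[
B_\eps=|A_\eps-\eps^{-2}\sigma|^{1/2},\qquad
\nu(\xi)=\eps^{-1}\lambda(\eps\xi)^{1/2},\qquad \nu_0(\xi)=b^{1/2}|\xi|.
\]
Thus $\nu_0(D)=(A^{\mathrm{hom}})^{1/2}$. For a bounded Borel function $F$ on
$[0,\infty)$, the homogenization error is the operator
\[
R_F=F(B_\eps)\Upsilon_\eps-\psi_\sigma^\eps F(\nu_0(D)).
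\]

\begin{lemma}\label{comp}
Let $C_2=L+\kappa^{-1}(1+\|\psi_\sigma\|_{L_\infty})$. For all $\eps>0$ and
$f\in L_2(\R)$,
\begin{equation}\label{main}
\|R_Ff\|\le\|(F(\nu)-F(\nu_0))\hat f\|
 +C_2\|\min(\eps|\xi|,\kappa)F(\nu_0)\hat f\|.
\end{equation}
\end{lemma}

\begin{proof}
We show that
\begin{gather}
\label{inter}
\|\Upsilon_\eps f\|\le\|f\|,\qquad
F(B_\eps)\Upsilon_\eps=\Upsilon_\eps F(\nu(D)),\\
\label{static}
\|(\Upsilon_\eps-\psi_\sigma^\eps)f\|\le C_2\|\min(\eps|\xi|,\kappa)\hat f\|.
\end{gather}
These relations imply~\eqref{main}, because~\eqref{inter} gives
\begin{equation}\label{split}
R_F=\Upsilon_\eps\bigl(F(\nu(D))-F(\nu_0(D))\bigr)
 +(\Upsilon_\eps-\psi_\sigma^\eps)F(\nu_0(D)).
\end{equation}
Since $\Upsilon_\eps=T_\eps^*\Upsilon_1T_\eps$ and $T_\eps^*m(D)T_\eps=m(\eps D)$, it
suffices to prove \eqref{inter} and~\eqref{static} for $\eps=1$.

By~\eqref{glue}, the Bloch coefficients of $\Upsilon_1f$ are $c_j(k_0+k)=\hat f(k)$
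for $k\in\Om_n$, $j=s+\eta(n-1)\ge1$; the remaining $c_j$ vanish. On these
coefficients $\eta(A-\sigma)$ acts as multiplication by $\lambda(k)\ge0$. So
\eqref{inter} follows from~$2^\circ$.

Next, if $W\in L_2((0,1)\times(-\pi,\pi))$ is extended $1$-periodically in $x$, then
\begin{equation}\label{Pars}
\int_\R\Bigl|(2\pi)^{-1/2}\int_{-\pi}^{\pi}e^{ikx}W(x,k)\,dk\Bigr|^2dx
=\int_0^1\!\!\int_{-\pi}^{\pi}|W(x,k)|^2\,dk\,dx.
\end{equation}
Indeed, at the points $x+m$, $m\in\mathbb Z$, the expression inside the modulus on
the left runs through the Fourier coefficients of $k\mapsto e^{ikx}W(x,k)$. Apply
Parseval's identity and integrate over $x\in(0,1)$.

Write $f=f_1+f_2$, where $\hat f_1$ is the restriction of $\hat f$ to
$[-\kappa,\kappa]$. By Fourier inversion, $e^{-ik_0x}(\Upsilon_1-\psi_\sigma)f_1$ is
the expression inside the modulus in~\eqref{Pars} for
\[
W(x,k)=\bigl(\varphi_s(x,k_0+k)-\varphi_s(x,k_0)\bigr)\hat f_1(k).
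\]
Hence $\|(\Upsilon_1-\psi_\sigma)f_1\|\le L\|k\hat f_1\|$ by~\eqref{vec}. Also
$\|(\Upsilon_1-\psi_\sigma)f_2\|\le(1+\|\psi_\sigma\|_{L_\infty})\|f_2\|$
by~\eqref{inter}. Adding these bounds gives~\eqref{static}.
\end{proof}

For $t\in\R$, let $R_1$, $R_2$, $R_3$ be the operators $R_F$ for
\[
F_1(z)=e^{-i\eta tz^2},\qquad F_2(z)=\cos tz,\qquad F_3(z)=z^{-1}\sin tz
\quad(F_3(0)=t).
\]
Put
\[
w_p(\xi)=\min\bigl(1,\ \eps|\xi|+\eps^2|t||\xi|^p\bigr),\qquad p=3,4.
\]

\begin{lemma}\label{freq}
For all $\eps>0$, $t\in\R$ and $f\in L_2(\R)$,
\[
\|R_1f\|\le C\|w_4\hat f\|,\qquad \|R_2f\|\le C\|w_3\hat f\|,\qquad
\|R_3f\|\le C\bigl\||\xi|^{-1}w_3\hat f\bigr\|.
\]
The first constant depends only on $\kappa$, $L$, $M$, $\|\psi_\sigma\|_{L_\infty}$.
The other two may also depend on $a$, $b$, $\sigma$.
\end{lemma}

\begin{proof}
Let $\xi\ne0$. We have $|F_1|,|F_2|\le1$. Lemma~\ref{global} gives
$\nu\ge|\xi|/C_1$, so $|F_3(\nu)|+|F_3(\nu_0)|\le C/|\xi|$. These size bounds
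suffice for the second term in~\eqref{main}, since
$\min(\eps|\xi|,\kappa)\le\pi w_p$. They also suffice for the first term on the set
$\eps|\xi|>\kappa$, where $w_p\ge\kappa/\pi$.

For $\eps|\xi|\le\kappa$, estimate~\eqref{val} gives
\[
|\nu^2-\nu_0^2|\le M\eps^2\xi^4,\qquad
|\nu-\nu_0|\le|\nu^2-\nu_0^2|/\nu_0\le Mb^{-1/2}\eps^2|\xi|^3.
\]
Therefore
\begin{align*}
|F_1(\nu)-F_1(\nu_0)|&\le|t||\nu^2-\nu_0^2|\le M\eps^2|t|\xi^4,\\
|F_2(\nu)-F_2(\nu_0)|&\le|t||\nu-\nu_0|\le C\eps^2|t||\xi|^3,\\
\nu_0|F_3(\nu)-F_3(\nu_0)|&=|(\nu_0-\nu)F_3(\nu)+\sin t\nu-\sin t\nu_0|
 \le2|t||\nu-\nu_0|\le C\eps^2|t||\xi|^3.
\end{align*}
By the size bounds, each left-hand side is also at most $C$. Hence it is at most
$Cw_p$, with $p=4,3,3$, respectively.
\end{proof}

Finally, $\min(1,X+Y)\le X^\theta+Y^\theta$ for $X,Y\ge0$ and $0\le\theta\le1$. Taking
$\theta=2q/p$ for the first summand in $w_p$ and $\theta=q/p$ for the second (the
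bound $\min(1,X)\le X^\theta$ applies to each separately), and using $2q/p\le q$, we
get
\begin{equation}\label{weight}
w_p(\xi)\le(\eps|\xi|)^{2q/p}+(\eps^2|t||\xi|^p)^{q/p}
\le(1+|t|^{q/p})\,\eps^{2q/p}\langle\xi\rangle^q,\qquad 0\le q\le p/2.
\end{equation}

\section{Main results of the paper}

In both theorems $\sigma$ is any edge of a nonempty gap. Solutions of Cauchy problems
are defined by the functional calculus. As seen in the proof of Lemma~\ref{comp}, the
range of $\Upsilon_\eps$ lies in the spectral subspace of $A_\eps$ on which
\begin{equation}\label{sign}
\eta(A_\eps-\eps^{-2}\sigma)=B_\eps^2.
\end{equation}

\subsection{The Schr\"odinger equation.}
Let $u_\eps$ and $u_0$ solve
\begin{equation}\label{Schr}
\left\{\begin{aligned}&i\partial_tu_\eps=A_\eps u_\eps,\\
&u_\eps(0)=\Upsilon_\eps f,\end{aligned}\right.
\qquad\qquad
\left\{\begin{aligned}&i\partial_tu_0=\eta A^{\mathrm{hom}}u_0,\\
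&u_0(0)=f.\end{aligned}\right.
\end{equation}

\begin{thrm}\label{thS}
Let $0\le q\le2$ and $f\in H^q(\R)$. For all $\eps>0$ and $t\in\R$,
\[
\|u_\eps(t)-e^{-it\eps^{-2}\sigma}\psi_\sigma^\eps u_0(t)\|
\le C(1+|t|^{q/4})\,\eps^{q/2}\|f\|_{H^q},
\]
where $C=C(\kappa,L,M,\|\psi_\sigma\|_{L_\infty})$.
\end{thrm}

\begin{proof}
By~\eqref{sign}, the difference equals $e^{-it\eps^{-2}\sigma}R_1f$. Apply
Lemma~\ref{freq} and~\eqref{weight} with $p=4$.
\end{proof}

\subsection{The hyperbolic equation.}
Let $v_\eps$ and $v_0$ solve
\begin{equation}\label{hyp}
\left\{\begin{aligned}&\partial_t^2v_\eps=-\eta(A_\eps-\eps^{-2}\sigma)v_\eps,\\
&v_\eps(0)=\Upsilon_\eps f,\quad\partial_tv_\eps(0)=\Upsilon_\eps h,
\end{aligned}\right.
\qquad
\left\{\begin{aligned}&\partial_t^2v_0=-A^{\mathrm{hom}}v_0,\\
&v_0(0)=f,\quad\partial_tv_0(0)=h.\end{aligned}\right.
\end{equation}
By \eqref{sign} and~\eqref{inter},
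\[
v_\eps(t)=\Upsilon_\eps\bigl(F_2(\nu(D))f+F_3(\nu(D))h\bigr),\qquad
v_0(t)=F_2(\nu_0(D))f+F_3(\nu_0(D))h.
\]
Both $|F_3(\nu)|$ and $|F_3(\nu_0)|$ are at most $\min(|t|,C/|\xi|)$. So these formulas
extend by continuity from $h\in L_2(\R)$ to $h\in H^{-1}(\R)$, with values in
$L_2(\R)$.

\begin{thrm}\label{thH}
Let $f\in H^q(\R)$ and $h\in H^r(\R)$, where $0\le q\le3/2$ and $-1\le r\le1/2$. For
all $0<\eps\le1$ and $t\in\R$,
\begin{multline*}
\|v_\eps(t)-\psi_\sigma^\eps v_0(t)\|
\le C(1+|t|^{q/3})\,\eps^{2q/3}\|f\|_{H^q}\\
+C\bigl((1+|t|^{(r+1)/3})\,\eps^{(2r+2)/3}+\rho\bigr)\|h\|_{H^r}.
\end{multline*}
Here $\rho=0$ if $r\ge0$, and $\rho=|t|^{1/3}\eps^{2/3}$ if $r<0$. The constant is
$C=C(\kappa,L,M,\|\psi_\sigma\|_{L_\infty},a,b,\sigma)$.
\end{thrm}

\begin{proof}
By density we may assume $h\in L_2(\R)$. The difference equals $R_2f+R_3h$. The term
$R_2f$ is estimated by Lemma~\ref{freq} and~\eqref{weight} with $p=3$. For $R_3h$,
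Lemma~\ref{freq} reduces the claim to
\[
|\xi|^{-1}w_3(\xi)\le
\sqrt2\,\bigl((1+|t|^{(r+1)/3})\,\eps^{(2r+2)/3}+\rho\bigr)\langle\xi\rangle^r.
\]
For $|\xi|\ge1$ this follows from~\eqref{weight} with $r+1$ in place of $q$, because
$\langle\xi\rangle\le\sqrt2|\xi|$. For $0<|\xi|\le1$, put
$\theta=\max(r+1,1)/3\in[1/3,1/2]$. Then
\[
|\xi|^{-1}w_3(\xi)\le\eps+(\eps^2|t|)^\theta|\xi|^{3\theta-1}
\le\eps^{(2r+2)/3}+(\eps^2|t|)^\theta.
\]
The last term equals $|t|^{(r+1)/3}\eps^{(2r+2)/3}$ if $r\ge0$, and $\rho$ if $r<0$.
It remains to note that $1\le\sqrt2\langle\xi\rangle^r$ for these~$\xi$.
\end{proof}

Estimate~\eqref{intro1} is Theorem~\ref{thS} with $q=2$. Estimate~\eqref{intro2} is
Theorem~\ref{thH} with $q=3/2$, $r=1/2$.

\section{Concluding remarks}

\subsection{The constants.}
Under the hypotheses of~\cite{D}, Lemma~\ref{local} holds with the number $\kappa$
fixed in \cite[\S\,5]{D}. In the notation of that paper one may take $b=b_{k_0}$,
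$L=\|\theta_{k_0}\|_{M_\kappa(k_0)}$ and
$M=\frac32|\gamma_{k_0}(k_0)|=3b^{1/2}|\tilde\gamma_{k_0}(k_0)|$. So our constants are
controlled by the same data as in~\cite{D}. They are also uniform in $q$ and~$r$.

\subsection{Sharpness.}
Identity~\eqref{split} also yields the two sharpness theorems of \cite[\S\,7]{D}.
Suppose that $\lambda(k)=bk^2+\gamma k^4+O(k^6)$ with $\gamma\ne0$. On functions with
$\hat f$ supported in $\eps|\xi|\le\kappa$, the operator $\Upsilon_\eps$ is isometric.
For such $f$, \eqref{split} and~\eqref{static} give
\[
\|R_1f\|\ge\|(F_1(\nu)-F_1(\nu_0))\hat f\|-C_2\eps\|\xi\hat f\|.
\]
Let $t\ne0$ and $\xi_*=(\pi/(|\gamma t|\eps^2))^{1/4}$. As $\eps^2/|t|\to0$, we have
$\eps\xi_*\to0$ and $|t||\nu^2-\nu_0^2|(\xi_*)\to\pi$. Hence
$|F_1(\nu)-F_1(\nu_0)|(\xi_*)\to2$. Concentrating $\hat f$ at $\xi_*$, we obtain
\[
\|R_1\|_{H^q\to L_2}\ge\langle\xi_*\rangle^{-q},\qquad q\ge0,
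\]
whenever $\eps^2/|t|$ is small enough. For fixed $t$ the right-hand side has order
$\eps^{q/2}$. So the error is not $O(\eps)$ if $q<2$. For $|t|=\eps^{-2}$ the
right-hand side is a positive constant. So no bound $\mathcal C(t)\eps$ with
$\mathcal C(t)=o(|t|^{1/2})$ holds uniformly in $t$ and small~$\eps$, whatever $q$ is.

\end{document}
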